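\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Elev}{\mathsf{Elev}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\Argmin}{\mathsf{Argmin}\,}

\begin{document}
\title{Optimal averaging conditions for non homogeneous self interacting processes, and the critical cooling schedule of Markovian fictitious play}
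\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bena\"{\i}m and Raimond described the empirical averages of a self interacting process on a finite set by a differential inclusion, when the pseudo inverses $Q_n$ of the transition matrices vary slowly and are $o(\sqrt{n/\log n})$. We show that $o(n/\log\log n)$ is enough, and we determine exactly which bounds on the size and the increments of $Q_n$ imply the conclusion. A second form of the theorem needs no mixing assumption. For Markovian fictitious play we find the critical cooling constant of every game. We also show that a regular inverse temperature $\beta_n$ is valid in all games with wells of depth at most $D$, against all opponents, if and only if $D\beta_n\le\log n-(1-o(1))\log\log n$.

\paragraph{Keywords:} Stochastic approximation, Differential inclusions, Reinforced processes, Simulated annealing, Fictitious play.
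\end{abstract}

\section{Introduction}

Consider a set $E$ with $d\ge2$ elements, a compact convex set $\Sigma$ in a Euclidean space, and a process $(X_n,M_n,V_n)_{n\ge1}$ adapted to a filtration $(\cF_n)$. Here $X_n\in E$ is the \emph{state}, $V_n\in\Sigma$ is the \emph{observation}, and the random Markov matrix $M_n$ drives the next move:
\[
\P(X_{n+1}=y\mid\cF_n)=M_n(X_n,y).
\]
The problem is to locate the limit points of
\[
v_n=\frac1n\sum_{k=1}^nV_k .
\]

When $M_n$ is a regular function of $v_n$ with irreducible values, $(v_n)$ follows an averaged differential equation; see M\'etivier and Priouret (1987), Bena\"{\i}m (1997), and Prado and Rosales (2026). Bena\"{\i}m and Raimond (2008) let $M_n$ depend on the whole past and degenerate in the limit. Write $\pi_n$ and $Q_n$ for its invariant probability and its pseudo inverse. Their Theorem 2.6 says that the limit set of $(v_n)$ is internally chain transitive for an averaged differential inclusion if
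\begin{equation}\label{eq:old}
\frac{|Q_n|^2\log n}{n}\to0,\qquad |Q_{n+1}-Q_n|\to0,\qquad|\pi_{n+1}-\pi_n|\to0,
\end{equation}
and the observations satisfy a compatibility condition. Bravo and Faure (2015) developed this approach for payoff based learning.

The square in \eqref{eq:old} costs a factor $2$ in the cooling constants of the applications. That factor is still present in the main theorem of Bena\"{\i}m, Bravo and Faure (2026). More is known for special deterministic sequences $(M_n)$. When all jump probabilities are asymptotically proportional to one sequence $p_n$, so that $|Q_n|\asymp1/p_n$, Bouguet and Cloez (2018) prove a strong law under $\sum(n^2p_n)^{-1}<\infty$. For two states see Engl\"ander and Volkov (2018). For annealing in a fixed landscape see Gantert (1990), Miclo (1998), and Hannig, Chong and Kulkarni (2006).

This paper treats general adapted matrices and proves the following.
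\begin{description}
\item[(a)] The first condition in \eqref{eq:old} can be replaced by $|Q_n|\log\log n/n\to0$, or more generally by a series test. The second is needed only in the Ces\`aro sense, and the third can be deleted (Theorem \ref{th:main}). The two remaining bounds are optimal (Theorem \ref{th:sharp}).
\item[(b)] If the invariant probability is replaced by a resolvent, neither indecomposability nor a bound on $Q_n$ is needed (Theorem \ref{th:res}). This yields a differential inclusion for reinforced walks and Markovian fictitious play at every logarithmic cooling rate (Theorem \ref{th:range}).
\item[(c)] For Markovian fictitious play we obtain a necessary and sufficient condition on the cooling schedule (Theorem \ref{th:game}). Among the schedules $D\beta_n=\log n-a\log\log n$, it selects $a\ge1$. The criterion of Hajek (1988) for a fixed landscape selects $a\ge-1$.
\end{description}

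As in the works above, we start from the Poisson equation. The gain comes from replacing the usual additive martingale by a multiplicative one, of the kind used by Donsker and Varadhan (1975). In adaptive Monte Carlo, resolvents were used by Atchad\'e and Fort (2010), and Ces\`aro conditions on the adaptation by Laitinen and Vihola (2024). The passage to chain transitive sets is due to Bena\"{\i}m, Hofbauer and Sorin (2005).

\subsection*{Outline of contents}
The general results are stated in Section \ref{sec:main}. Section \ref{sec:verif} explains how to check their hypotheses from the entries of $M_n$. Section \ref{sec:appli} treats Markov chains, reinforced walks and games. Section \ref{sec:proof} proves the results of Section \ref{sec:main} and does not use Sections \ref{sec:verif} and \ref{sec:appli}.

\section{Notation, hypotheses and main results}\label{sec:main}

We write $\Delta(B)$ for the set of probabilities carried by $B$, and $|N|$ for the largest absolute value of an entry of a matrix $N$. For a scalar or vector valued function on $E$, put $\osc f=\max_{x,y}\|f(x)-f(y)\|$. The letter $c$ denotes constants which may change from line to line. We say that $a_n\to0$ \emph{on average} if $\frac1n\sum_{k\le n}\|a_k\|\to0$.

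A Markov matrix $M$ is \emph{indecomposable} if it has only one invariant probability $\pi$. Let $\Pi$ be the matrix with all rows equal to $\pi$. The \emph{pseudo inverse} $Q$ is defined by $Q\one=0$ and $Q(I-M)=(I-M)Q=I-\Pi$. It also satisfies $\Pi Q=0$.

Fix $\cF_n$-measurable maps $\hat V_n:E\to\Sigma$ such that
\[
\E(V_{n+1}\mid\cF_n)=M_n\hat V_n(X_n).
\]
One choice, that of Bena\"{\i}m and Raimond, is the conditional mean of $V_{n+1}$ given $\cF_n$ and $X_{n+1}=x$.

\begin{definition}
A \emph{scale} is a deterministic nondecreasing sequence $\ell_n\ge1$ such that
\begin{equation}\label{eq:test}
\sum_n\frac1n\exp\Big(-\frac{\eps n}{\ell_n}\Big)<\infty\quad\text{for all }\eps>0.
\end{equation}
A sequence $(q_n)$ of nonnegative random variables is \emph{subcritical} if for every $\eta>0$ there is a scale $(\ell_n)$ such that, with probability at least $1-\eta$, the set $\{n:q_n>\ell_n\}$ has upper density at most $\eta$.
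\end{definition}

By monotonicity, \eqref{eq:test} is equivalent to
\begin{equation}\label{eq:dyadic}
\sum_k\exp(-\eps2^k/\ell_{2^k})<\infty\quad\text{for all }\eps>0.
\end{equation}
Thus $\ell_n=o(n)$, and $\ell_{n+1}-\ell_n\to0$ on average. The sequences $(\ell_{2n})$ and $(c\ell_n)$, $c\ge1$, are again scales.

\begin{remark}\label{rem:sub}
(i) \emph{If $q_n\log\log n/n\to0$ almost surely, then $(q_n)$ is subcritical.} Indeed, by Egorov's theorem, outside an event of probability $\eta$ the sequence is eventually bounded by a deterministic $\ell_n=o(n/\log\log n)$. We may take $\ell_n\ge1$ nondecreasing, and then $e^{-\eps n/\ell_n}\le(\log n)^{-2}$ for large $n$.

(ii) \emph{A deterministic nondecreasing sequence $q_n\ge1$ is subcritical if and only if it is a scale.} Indeed, with $\eta=1/4$, the interval $[n,2n]$ eventually contains a $k$ with $q_k\le\ell_k$, so that $q_n\le\ell_{2n}$. In particular $cn/\log\log n$ is not subcritical for any $c>0$.
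\end{remark}

\begin{hypothesis}\label{hyp}
The matrices $M_n$ are indecomposable, and
\begin{description}
\item[(i)] $(|Q_n|)$ is subcritical;
\item[(ii)] almost surely, $|Q_{n+1}-Q_n|\to0$ on average;
\item[(iii)] almost surely, $M_{n+1}Q_{n+1}(\hat V_{n+1}-\hat V_n)\to0$ on average.
\end{description}
\end{hypothesis}

Condition (iii) is the Ces\`aro form of Hypothesis 2.2 of Bena\"{\i}m and Raimond. It is automatic when $\hat V_{n+1}-\hat V_n$ is constant on $E$. Their Section 4.3.2 shows that it cannot be omitted.

\subsection{Adapted set-valued dynamical systems}

\begin{definition}
Let $(\theta_n)$ be a random sequence in $\Sigma$. A closed set $C\subset\Sigma\times\Sigma$ is \emph{adapted to $(\theta_n)$} if all its sections $C(v)=\{u:(v,u)\in C\}$ are nonempty and convex and, almost surely, $\dist((v_n,\theta_n),C)\to0$ on average.
\end{definition}

Bena\"{\i}m and Raimond ask that $C$ contain all limit points of the supports of the laws of $(v_n,\theta_n)$. By compactness, their adapted sets are adapted in our sense.

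A solution of
\begin{equation}\label{eq:incl}
\dot v\in-v+C(v)
\end{equation}
is an absolutely continuous path in $\Sigma$ satisfying \eqref{eq:incl} almost everywhere. A compact set $L$ is \emph{internally chain transitive} if, for all $\eps,T>0$, any point of $L$ can be joined to any point of $L$ by following one or more solutions inside $L$, each for a time greater than $T$, with jumps of size at most $\eps$ before and after each of them. Such a set is \emph{invariant}: each of its points lies on a solution $\RR\to L$ (Bena\"{\i}m, Hofbauer and Sorin (2005), Lemma 3.5).

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hyp} and let $\theta_n=\pi_n\hat V_n$. Then
\begin{equation}\label{eq:avg}
v_n-\frac1n\sum_{k=1}^n\theta_k\to0\quad\text{almost surely.}
\end{equation}
For every $C$ adapted to $(\theta_n)$, the limit set of $(v_n)$ is almost surely internally chain transitive for \eqref{eq:incl}.
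\end{theorem}

Neither of the bounds (i) and (ii) can be relaxed.

\begin{theorem}\label{th:sharp}
Let $q_n\ge1$ and $a_n\in[0,1]$ be deterministic, with $|q_{n+1}-q_n|\le a_n$. Consider the processes with indecomposable matrices such that $V_n=f(X_n)$ and $\hat V_n=f$ for a fixed function $f$, and
\[
|Q_n|\le q_n,\qquad|Q_{n+1}-Q_n|\le a_n .
\]
The conclusions of Theorem \ref{th:main} hold for all these processes if and only if $(q_n)$ is subcritical and $a_n\to0$ on average. Otherwise both conclusions fail almost surely for one of them, which has two states and constant $\pi_n$.
\end{theorem}

\subsection{Averaging without mixing}

For any Markov matrix $M$ and $\ell>0$, the \emph{resolvent}
\[
R_\ell[M]=(I+\ell(I-M))^{-1}=\sum_{j\ge0}\frac{\ell^j}{(1+\ell)^{j+1}}M^j
\]
is the transition matrix of the chain run for a geometric time of mean $\ell$. It describes the local equilibrium reached in that time, even if the chain is far from global equilibrium.

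\begin{theorem}\label{th:res}
Let the $M_n$ be arbitrary and let $(\ell_n)$ be a scale. Put $g_n=\ell_nR_{\ell_n}[M_n]M_n\hat V_n$, and assume that
\begin{equation}\label{eq:reg}
\osc(g_{n+1}-g_n)\to0\text{ on average, almost surely.}
\end{equation}
Then the conclusions of Theorem \ref{th:main} hold with $\theta_n=R_{\ell_n}[M_n]M_n\hat V_n(X_n)$.
\end{theorem}

\subsection{Two tools}

Theorems \ref{th:main} and \ref{th:res} rest on the next two lemmas. The first is one-sided, which will let us use it at the critical cooling rate.

\begin{lemma}\label{lem:drift}
Let $(\ell_n)$ be a scale and $(Z_n),(Z'_n),(F_n)$ adapted real processes. Suppose that, from some deterministic time on,
\[
|Z_n|\le\ell_n,\quad|Z'_n|\le\ell_n,\quad|F_n|\le1,\quad\E(Z'_{n+1}\mid\cF_n)\le Z_n-F_n .
\]
If $Z_n-Z'_n\to0$ on average almost surely, then $\limsup\frac1n\sum_{k\le n}F_k\le0$ almost surely.
\end{lemma}

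\begin{lemma}\label{lem:ict}
If a random sequence $(\theta_n)$ in $\Sigma$ satisfies \eqref{eq:avg} and $C$ is adapted to it, then the limit set of $(v_n)$ is almost surely internally chain transitive for \eqref{eq:incl}.
\end{lemma}

\section{Verification of the hypotheses}\label{sec:verif}

\subsection{Estimates based on spanning forests}

Let $\delta(M,M')\in[0,\infty]$ be the infimum of the $\delta\ge0$ such that
\[
e^{-\delta}M(x,y)\le M'(x,y)\le e^\delta M(x,y)\quad\text{for all }x\ne y,
\]
and put $\delta_n=\delta(M_n,M_{n+1})$. Invariant probabilities are stable under such relative perturbations (O'Cinneide (1993)). The same is true of resolvents and pseudo inverses.

For irreducible $M$, let
\[
\cE(f)=\pi(f(I-M)f)=\tfrac12\sum_{x,y}\pi(x)M(x,y)(f(x)-f(y))^2 .
\]
The \emph{spectral gap} $\lambda$ is the minimum of $\cE(f)$ under $\pi f=0$ and $\pi f^2=1$.

\begin{lemma}\label{lem:forest}
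Let $\delta=\delta(M,M')$.
\begin{description}
\item[(i)] Write $R=R_\ell[M]$. The numbers $R(x,y)$ and $R(y,y)-R(x,y)$ are nonnegative. When $(\ell,M)$ is replaced by $(\ell',M')$, each is multiplied by a factor in $[e^{-\gamma},e^\gamma]$, where $\gamma=2d(\delta+|\log(\ell'/\ell)|)$ is assumed finite.
\item[(ii)] If $M,M'$ are indecomposable and $\delta\le1$, then $|Q'-Q|\le c\delta|Q|$, with $c$ depending only on $d$.
\item[(iii)] If $M$ is irreducible, then $|Q|\le d/\lambda$.
\end{description}
\end{lemma}

\begin{proof}
(i) A forest is a directed graph on $E$ with no loop or cycle, in which at most one edge leaves each vertex. Following the edges from $x$ leads to the root of $x$. Give a forest the weight $\prod\ell M(a,b)$, the product being over its edges. The matrix-forest theorem (Chebotarev and Agaev (2002), Theorem $3'$) states that $R(x,y)$ is the total weight of the forests in which the root of $x$ is $y$, divided by the total weight of all forests. Hence $R(y,y)-R(x,y)$ is the same ratio for the forests in which $y$ is a root but not the root of $x$. A forest has fewer than $d$ edges, and (i) follows.

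(ii) Multiplying $R(I+\ell(I-M))=I$ by $Q$ gives $\ell(R-\Pi)=Q-RQ$. As $\ell\to\infty$, this shows first that $R\to\Pi$ and then that $\ell(R-\Pi)\to Q$. By (i), the numbers $\pi(y)$ and $T(x,y)=Q(y,y)-Q(x,y)\in[0,2|Q|]$ change by factors in $[e^{-2d\delta},e^{2d\delta}]$. Now use $Q(x,y)=\sum_z\pi(z)T(z,y)-T(x,y)$.

(iii) For $f=Q\one_y$ we have $\pi f=0$, so $\lambda\pi(y)f(y)^2\le\cE(f)=\pi(y)f(y)$. Hence $Q(x,y)\le Q(y,y)\le1/\lambda$. The rows of $Q$ sum to zero, which gives the lower bound on its entries.
\end{proof}

\begin{proposition}\label{prop:verif}
\begin{description}
\item[(i)] Suppose that the $M_n$ are indecomposable and that, almost surely, $\delta_n\le1$ eventually and $|Q_n|\delta_n\to0$ on average. Then Hypothesis \ref{hyp}(ii) holds.
\item[(ii)] If almost surely $\ell_n\big(\delta_n+\osc(\hat V_{n+1}-\hat V_n)\big)\to0$ on average, then \eqref{eq:reg} holds.
\end{description}
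\end{proposition}

\begin{proof}
Part (i) is Lemma \ref{lem:forest}(ii). For (ii), note that $|M'-M|\le c\delta$ and $|R_\ell[M']-R_\ell[M]|\le c\delta$; both bounds are trivial if $\delta>1$. For fixed $M$ we have $\ell'R_{\ell'}-\ell R_\ell=(\ell'-\ell)R_{\ell'}R_\ell$. Since Markov matrices do not increase oscillations,
\[
\osc(g_{n+1}-g_n)\le c(\ell_{n+1}-\ell_n)+c\ell_n\delta_n+\ell_n\osc(\hat V_{n+1}-\hat V_n).\qedhere
\]
\end{proof}

\subsection{Estimates for Metropolis matrices}

Fix an \emph{exploration matrix} $M_0$, irreducible and reversible for a probability $\pi_0$. Let $\psi(u)$ be $\min(1,u)$ or $u/(1+u)$. For $\beta\ge0$ and $U:E\to\RR$, let $M[\beta,U]$ be the Markov matrix with off-diagonal entries
\[
M_0(x,y)\,\psi\big(e^{-\beta(U(y)-U(x))}\big).
\]
It is reversible for $\pi\propto\pi_0e^{-\beta U}$. Since $t\mapsto\log\psi(e^t)$ is $1$-Lipschitz,
\begin{equation}\label{eq:loglip}
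\delta(M[\beta,U],M[\beta',U'])\le\osc(\beta U-\beta'U').
\end{equation}
Let $\Elev(x,y)$ be the minimum, over the $M_0$-paths from $x$ to $y$, of the largest value of $U$ on the path.

\begin{lemma}\label{lem:metro}
There is $c$, depending only on $M_0$, such that $R=R_\ell[M[\beta,U]]$ satisfies, for all $x,y,z$,
\begin{align}
R(x,y)&\le ce^{-\beta(U(y)-U(x))},\label{eq:up}\\
R(x,y)&\le ce^{-\beta(U(y)-U(z))}+c\,\ell^{-1}e^{\beta(\Elev(y,z)-U(y))}.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Since $\pi R=\pi$, we have $R(x,y)\le\pi(y)/\pi(x)$, which gives \eqref{eq:up}. Put $M=M[\beta,U]$ and $r=R\one_y$. From $r+\ell(I-M)r=\one_y$ we get
\[
\pi r^2+\ell\cE(r)=\pi(y)r(y).
\]
In particular $r(z)^2\le r(y)\pi(y)/\pi(z)$. Let $h=\Elev(y,z)-U(y)$. Each edge $(a,b)$ of an optimal simple path from $y$ to $z$ has $\pi(a)M(a,b)\ge c^{-1}\pi(y)e^{-\beta h}$. Cauchy--Schwarz along this path, as in Holley and Stroock (1988), gives $(r(y)-r(z))^2\le ce^{\beta h}r(y)/\ell$. Insert both bounds in $r(y)^2\le2r(z)^2+2(r(y)-r(z))^2$, and use $r(x)\le r(y)$.
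\end{proof}

\section{Some applications}\label{sec:appli}

\subsection{Markov chains}

Here $V_n=\delta_{X_n}$ and $\hat V_n(x)=\delta_x$ are Dirac masses. The matrices may be deterministic or random.

\begin{corollary}
Let the $M_n$ be irreducible with spectral gaps $\lambda_n$. If almost surely $\delta(M_n,M_{n+1})=O(1/n)$ and $n\lambda_n/\log\log n\to\infty$, then $v_n-\frac1n\sum_{k\le n}\pi_k\to0$ almost surely.
\end{corollary}

\begin{proof}
Lemma \ref{lem:forest}(iii), Remark \ref{rem:sub} and Proposition \ref{prop:verif} give Hypothesis \ref{hyp}.
\end{proof}

Consider for example the evolution models of Bena\"{\i}m, Bravo and Faure (2026). Each nonzero entry of $M_n$ is a power of $\eps_n$ times a positive Lipschitz function of $\eps_n$, where $\eps_n\asymp n^{-A}$ and $|\eps_{n+1}-\eps_n|=O(n^{-1-A})$. Thus $\delta(M_n,M_{n+1})=O(1/n)$. The standard path bound (see Miclo (1992)) gives $1/\lambda_n=O(\eps_n^{-\mathbf e})$, where $\mathbf e$ is the energy barrier of the model. Hence $v_n\to\lim\pi_n$ almost surely whenever $A\mathbf e<1$. Their Theorem 1(a) requires $2A\mathbf e<1$.

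\subsection{Vertex reinforced random walks}\label{sec:vrrw}

We use a setting which also covers games. Let $\Sigma=\Delta(E)\times\Sigma'$ and $V_n=(\delta_{X_n},V'_n)$, where $(V'_n)$ is any adapted process in a compact convex set $\Sigma'$. Let $U:E\times\Sigma\to\RR$ be Lipschitz, and
\[
M_n=M[\beta_n,U(\cdot,v_n)].
\]
The walk with exponential reinforcement is the case where $\Sigma'$ is a point and $U$ is linear in $v$. For the rest of Section \ref{sec:appli}, the sequence $\beta_n\ge0$ is deterministic and
\begin{equation}\label{eq:beta}
\beta_n\to\infty,\qquad0\le\beta_{n+1}-\beta_n=O(1/n).
\end{equation}
By \eqref{eq:loglip}, $\delta_n=O(\log n/n)$ with a deterministic constant.

Write $\Elev_v$ for the elevation associated with $U(\cdot,v)$. Following Hajek (1988), set
\[
\dep(x,v)=\min\{\Elev_v(x,z)-U(x,v):U(z,v)<U(x,v)\},
\]
which is infinite at the global minima. Let $D(v)$ be the largest finite depth ($0$ if there is none), and $D^*=\sup_vD(v)$. Passing repeatedly to a lower state shows that
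\begin{equation}\label{eq:D}
D(v)=\max_x\ \min_{z\in\Argmin U(\cdot,v)}\big(\Elev_v(x,z)-U(x,v)\big).
\end{equation}
So $D(v)$ is at most the energy barrier
\[
U^\#(v)=\max_{x,y}\big(\Elev_v(x,y)-U(x,v)-U(y,v)\big)+\min U(\cdot,v).
\]

\begin{theorem}\label{th:range}
Let $A=\limsup\beta_n/\log n\in[0,\infty)$ and $E_A(v)=\{x:\dep(x,v)\ge1/A\}$, with $1/0=\infty$. Almost surely, the limit set of $(v_n)$ is internally chain transitive for \eqref{eq:incl} with $C(v)=\Delta(E_A(v))\times\Sigma'$. When $AD^*<1$, this inclusion is
\begin{equation}\label{eq:best}
\dot v\in-v+\Delta(\Argmin U(\cdot,v))\times\Sigma'.
\end{equation}
\end{theorem}

\begin{proof}
Take $\hat V_n(x)=(\delta_x,\E(V'_{n+1}\mid\cF_n))$ and a scale equal to $n/\log^2n$ for large $n$. By Proposition \ref{prop:verif}(ii), Theorem \ref{th:res} applies.

We have $y\notin E_A(v)$ if and only if some $z$ satisfies
\[
U(z,v)<U(y,v),\qquad A\big(\Elev_v(y,z)-U(y,v)\big)<1 .
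\]
These conditions are open in $v$, so $C$ is closed. If $v_n\to v$ along a subsequence, then \eqref{eq:down} gives $\max_xR_{\ell_n}[M_n](x,y)\to0$ along it, for each such $y$. As $M_n$ commutes with its resolvent, all limit points of $(v_n,\theta_n)$ lie in $C$. Thus $C$ is adapted.
\end{proof}

The next result reaches the critical value $AD^*=1$.

\begin{theorem}\label{th:crit}
Let $D>0$ with $D^*\le D$, and assume that
\begin{equation}\label{eq:crit}
\liminf_{n\to\infty}\frac{\log n-D\beta_n}{\log\log n}\ge1 .
\end{equation}
Then, almost surely, $U(X_n,v_n)-\min U(\cdot,v_n)\to0$ on average, and the limit set of $(v_n)$ is internally chain transitive for \eqref{eq:best}.
\end{theorem}

\begin{proof}
Fix $\eta>0$ and a nonempty proper subset $B$ of $E$. Let $\chi:\RR\to[0,1]$ be Lipschitz, equal to $0$ below $\eta$ and to $1$ above $2\eta$, and put
\[
\chi_n=\chi\Big(\min_BU(\cdot,v_n)-\max_{E\setminus B}U(\cdot,v_n)\Big).
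\]
We claim that $\chi_n\one_B(X_n)\to0$ on average. In what follows $n$ is large and all error bounds are deterministic. With $\kappa=1/(12d)$, define
\[
s_n=\frac n{(\log n)^{1+\kappa}},\quad t_n=\max\big(s_n,e^{D\beta_n}(\log n)^\kappa\big),\quad K_n=\Big(\frac{t_n}{s_n}\Big)^{2d},\quad H_n=4K_ns_n .
\]
By \eqref{eq:crit}, $t_n/s_n\le(\log n)^{3\kappa}$. Hence $K_n\le\sqrt{\log n}$, and $H_n\le4n/\sqrt{\log n}$ is bounded by a scale. By \eqref{eq:beta}, $|H_{n+1}-H_n|=O(H_n/n)$. Moreover $K_ne^{-\eta\beta_n}\to0$, because $K_n=1$ unless $\beta_n\ge(\log n)/(2D)$.

Let $r_n=R_{s_n}[M_n]\one_B$, and suppose that $\chi_n>0$. For $y\in B$, apply \eqref{eq:down} with the minimizer $z$ provided by \eqref{eq:D}. This gives $R_{t_n}[M_n]\one_B\le1/2$. Lemma \ref{lem:forest}(i) and \eqref{eq:up} then yield
\begin{equation}\label{eq:r}
1-r_n\ge\frac1{2K_n}\ \text{ on }E,\qquad r_n\le ce^{-\eta\beta_n}\ \text{ on }E\setminus B.
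\end{equation}
The same lemma gives $r_{n+1}\le e^{\gamma_n}r_n$ and $1-r_{n+1}\ge e^{-\gamma_n}(1-r_n)$, with $\gamma_n=c\log n/n=o(1/s_n)$. Also $M_nr_n=r_n+(r_n-\one_B)/s_n$. Writing $\xi_n=r_n(X_n)$, we obtain
\begin{align*}
\E(1-\xi_{n+1}\mid\cF_n)&\ge e^{-\gamma_n}(1+s_n^{-1})(1-\xi_n)\ge\big(1+(2s_n)^{-1}\big)(1-\xi_n)&&\text{if }X_n\in B,\\
\E(\xi_{n+1}\mid\cF_n)&\le e^{\gamma_n}(1+s_n^{-1})\xi_n\le(1+2s_n^{-1})\xi_n&&\text{if }X_n\notin B.
\end{align*}
By \eqref{eq:r}, on $\{\chi_n>0\}$ we therefore have
\[
H_n\E(\xi_{n+1}-\xi_n\mid\cF_n)\le-\one_B(X_n)+cK_ne^{-\eta\beta_n}.
\]
Put $Z_n=\chi_nH_n\xi_n$. Since $|\chi_{n+1}H_{n+1}-\chi_nH_n|=O(H_n/n)\to0$,
\[
\E(Z_{n+1}\mid\cF_n)\le Z_n-\chi_n\one_B(X_n)+o(1).
\]
Lemma \ref{lem:drift}, with $Z'=Z$, proves the claim.

If $U(X_n,v_n)-\min U(\cdot,v_n)\ge2d\eta$, then two consecutive values of $U(\cdot,v_n)$, both at most $U(X_n,v_n)$, differ by at least $2\eta$. So $\chi_n\one_B(X_n)=1$ for one of the finitely many sets $B$. These times have density zero for every $\eta$, which is the first assertion. By compactness, the set $C$ defining \eqref{eq:best} is then adapted to $\theta_n=V_n$. Lemma \ref{lem:ict} gives the second assertion.
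\end{proof}

\subsection{Games}

Let $X_n\in E$ and $Y_n\in E_2$ be the actions of two players, with $E_2$ finite, and let $-U(x,y)$ be the payoff of player 1. \emph{Markovian fictitious play} is the rule of Section \ref{sec:vrrw} with
\[
\Sigma'=\Delta(E_2),\qquad V'_n=\delta_{Y_n},\qquad U(x,v)=\sum_yU(x,y)v^2(y)\quad\text{for }v=(v^1,v^2).
\]
The exploration matrix is regarded as part of the game. Call a schedule satisfying \eqref{eq:beta} \emph{valid} for a game if, for every strategy of player 2, the limit set of $(v_n)$ is almost surely internally chain transitive for \eqref{eq:best}.

\subsubsection{The critical constant of a game}

\begin{proposition}\label{prop:const}
Suppose that $\beta_n/\log n\to A$. The schedule is valid if $AD^*<1$, and is not valid if $AD^*>1$.
\end{proposition}

\begin{proof}
The first case is Theorem \ref{th:range}. Let $AD^*>1$. By \eqref{eq:D}, $D$ is a lower semicontinuous function of $v^2$. So we can choose $w\in\Delta(E_2)$ with $D(w)>1/A$, such that $U(x,w)=U(y,w)$ only when $U(x,\cdot)\equiv U(y,\cdot)$. Let player 2 follow a deterministic sequence with $v_n^2\to w$. Pick $x$ with $1/A<\dep(x,w)<\infty$, and set
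\[
W=\{y:\Elev_w(x,y)\le U(x,w)+1/A\},\qquad B=\{y\in W:U(y,w)>U(x,w)\}.
\]
The set $W$ is connected. It contains no state lower than $x$, hence no minimizer of $U(\cdot,w)$. We show that player 1 stays in $W$ forever with positive probability.

Let $\bar M_n$ be the Metropolis matrix on $W$ obtained by rejecting the moves out of $W$. It is reversible for the restriction of $\nu_n(y)=\pi_0(y)e^{-\beta_n(U(y,v_n)-U(x,v_n))}$. By the choice of $w$, we have $\nu_n\le(1+\omega_n\one_B)\nu_{n+1}$ on $W$ for large $n$, where $\omega_n$ is a fixed multiple of $\log n/n$. Put $s_n=n^{1-\eps}$ and $r_n=R_{s_n}[\bar M_n]\one_B$. For $\eps$ small enough, \eqref{eq:down} with $z=x$ gives $r_n=O(n^{-\eps})$, and every neighbour $z\notin W$ of $W$ has $\nu_n(z)=O(n^{-1-\eps})$.

The function $\Phi_n=1+2\omega_ns_nr_n$ lies in $[1,2]$ for large $n$, and $\Phi_{n+1}-\Phi_n=O(\omega_n^2s_n)$ by Lemma \ref{lem:forest}(i). As $\bar M_n\Phi_n=\Phi_n+2\omega_n(r_n-\one_B)$,
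\[
(1+\omega_n\one_B)\bar M_n\Phi_n\le\Phi_n+2\omega_nr_n\le(1+cn^{-1-\eps/2})\Phi_{n+1}.
\]
By irreducibility there are arbitrarily large $n_0$ with $\P(X_{n_0}=x)>0$. Given this event, let $\mu_n$ be the law of $X_n$ killed on leaving $W$. If $\mu_n\le b\nu_n\Phi_n$ for a number $b$, then reversibility gives
\[
\mu_{n+1}\le\mu_n\bar M_n\le b\nu_n\bar M_n\Phi_n\le b(1+cn^{-1-\eps/2})\nu_{n+1}\Phi_{n+1}.
\]
Thus $\mu_n\le c\nu_n$, uniformly in $n\ge n_0$ and in large $n_0$. Since $\nu_nM_n=\nu_n$, the conditional probability of ever leaving $W$ is at most $c\sum_{n\ge n_0}n^{-1-\eps}$, which is less than $1$ for large $n_0$.

On the event of no exit, the limit set lies in $\{v^1(W)=1,\ v^2=w\}$. There \eqref{eq:best} forces $\dot v^1(W)=-1$, so the limit set is not invariant.
\end{proof}

\begin{remark}
Theorems 4.10 and 4.14 of Bena\"{\i}m and Raimond (2008) assume $\dot\beta(t)\le A/t$ and $2A\max U^\#<1$. The maximum, written there over pure actions, has to be taken over mixed ones. For example, on a path with three vertices the costs $(0,1,1)$ and $(1,1,0)$ both have zero barrier, while their mixtures give $D^*=1/2$.
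\end{remark}

\subsubsection{The exact cooling criterion}

\begin{theorem}\label{th:game}
Let $D>0$ and assume \eqref{eq:beta}. The schedule is valid for every game with $D^*\le D$ if and only if \eqref{eq:crit} holds. If \eqref{eq:crit} fails, there are a game with $\max_vU^\#(v)\le D$ and a strategy of player 2 for which the limit set is almost surely not invariant under \eqref{eq:best}.
\end{theorem}

In the construction, player 1 has to cross a row of barriers. Player 2 lowers those that have already been crossed, which makes a step back much more likely than a step forward.

\begin{proof}
Sufficiency is Theorem \ref{th:crit}. Suppose that \eqref{eq:crit} fails. Then there are $\kappa\in(0,1)$ and an infinite sequence of large integers $N$, each at least five times the previous one, such that
\begin{equation}\label{eq:N}
e^{-D\beta_N}\le(\log N)^{1-\kappa}/N.
\end{equation}
Fix an integer $m>1+9/\kappa$ and put $b=D/3$.

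\emph{The game.} The set $E$ consists of \emph{wells} $i\in\{-m-1,\dots,m+1\}$ and of two \emph{gates} $(j,+)$, $(j,-)$ for each $j$ with $1\le|j|\le m+1$. Both gates $j$ are adjacent to the wells $j-\operatorname{sgn}j$ and $j$, and are placed between them in the left to right order. Let $M_0=1/4$ on these edges, with the remaining mass on the diagonal. An action of player 2 is a vector $y=(y^j)_{|j|\le m+1}$ with entries in $\{-1,0,1\}$. The costs are
\[
U(i,y)=0\ \ (|i|\le m),\qquad U(\pm(m+1),y)=\mp by^0,\qquad U((j,\pm),y)=D\pm by^j .
\]
Against any mixed action, at most one state has negative cost, and one gate of each pair has cost at most $D$. If $x\ne x'$ and $U(x,v)\ge U(x',v)$, it follows that $U(x,v)\ge0$ and $\Elev_v(x,x')\le\max(D,U(x,v))$. Hence $U^\#(v)\le D$.

\emph{The strategy.} Let $S^j_n=\sum_{k\le n}Y_k^j$. Each $N$ defines a phase $N\le n<4N$, at the start of which $S^j_N=0$ for all $j\ne0$. Put
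\[
s=\Big\lfloor\frac{\kappa N\log\log N}{2b\beta_N}\Big\rfloor\asymp\frac{N\log\log N}{\log N}.
\]
Suppose that $X_N$ is the well $0$ or lies to its left; otherwise use the mirror image of what follows. During the phase, $Y^0_{n+1}=1$. For $1\le j\le m$,
\[
Y^j_{n+1}=\begin{cases}1&\text{if $X_n$ is to the right of the gates $j$ and }S^j_n<s,\\-1&\text{if $X_n$ is to the left of the gates $j$ and }S^j_n>0,\\0&\text{otherwise.}\end{cases}
\]
The other coordinates are $0$. After time $4N$, player 2 brings the $S^j$, $j\ne0$, back to zero in at most $s\le N$ steps. At all other times player 2 plays $0$.

\emph{A phase.} Let $1\le j\le m$. When $S^j_n=S$, the probability of entering the gates $j$ from an adjacent well is
\[
p_n(S)=\tfrac14\sum_\pm\psi\big(e^{-\beta_n(D\pm bS/n)}\big)\asymp e^{-D\beta_n}e^{b\beta_nS/n}.
\]
During the phase $\beta_n=\beta_N+O(1)$, so $b\beta_ns/n$ lies between $\frac\kappa8\log\log N-o(1)$ and $\frac\kappa2\log\log N+o(1)$. Let $\Lambda=(\log N)^{\kappa/9}$. By \eqref{eq:N}, for large $N$ and uniformly in the phase,
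\begin{equation}\label{eq:p}
s\max_{0\le S\le s}p_n(S)=o(1),\qquad p_n(s)\ge3\Lambda p_n(0).
\end{equation}
Define
\[
\phi_n^j=\begin{cases}S^j_n/(3s)&\text{if $X_n$ is to the left of the gates $j$,}\\1/2&\text{if $X_n$ is one of the gates $j$,}\\1-S^j_n/(3s)&\text{if $X_n$ is to their right.}\end{cases}
\]
We bound the drift $\E(\phi^j_{n+1}-\phi^j_n\mid\cF_n)$. At a gate $j$ it is zero, because the two exits are equally likely. Away from the gates $j$ and the wells $j-1,j$ it is nonpositive, by the definition of $Y^j_{n+1}$. At one of these two wells there are three cases.
\begin{itemize}
\item If $Y^j_{n+1}\ne0$, put $p=p_n(S^j_n)$. By \eqref{eq:p}, the drift is at most $p/2-(1-p)/(3s)\le-p_n(s)/6$.
\item If $X_n=j-1$ and $S^j_n=0$, the drift is $p_n(0)/2$.
\item If $X_n=j$ and $S^j_n=s$, the drift is $-p_n(s)/6$.
\end{itemize}
Let $\Phi_n=\sum_{j=1}^m\Lambda^{j-1}\phi_n^j\ge0$. At a well $j\in\{1,\dots,m\}$ its drift is at most
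\[
\Lambda^{j-1}\big(-p_n(s)/6+\Lambda p_n(0)/2\big)\le0 .
\]
So its drift is everywhere at most $p_n(0)/2\le e^{-D\beta_N}/4$. Moreover $\Phi_N=0$, and $\Phi_n\ge\frac23\Lambda^{m-1}$ when $X_n=m$. By optional stopping and \eqref{eq:N}, the conditional probability that $X_n=m$ for some $n\in[N,4N]$ is at most
\[
2Ne^{-D\beta_N}\Lambda^{1-m}\le2(\log N)^{1-\kappa(m-1)/9}\to0 .
\]

\emph{Conclusion.} Let $z(v)\in[-1,1]$ be the mean of $y^0$ under $v^2$. If the well $m$ is not reached, then $v^1_{4N}(m+1)\le1/4$ and $z(v_{4N})\ge1/2$. By Fatou's lemma, almost surely this or its mirror image happens in infinitely many phases. Up to symmetry, the limit set thus contains a point $v$ with
\[
v^1(m+1)\le1/4,\qquad z(v)\ge1/2 .
\]
Suppose that a solution $\RR\to\Sigma$ of \eqref{eq:best} passes through $v$ at time $0$. Along it $\dot z\le1-z$, so $e^t(1-z)$ is nondecreasing, and $z>0$ on $(-\log2,0]$. On this interval the well $m+1$ is the only minimizer of the cost. Hence $\dot v^1(m+1)=1-v^1(m+1)$ there, which gives $v^1(m+1)\ge1/2$ at time $0$. This contradiction shows that the limit set is not invariant.
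\end{proof}

The necessity statement concerns the whole class of games with $D^*\le D$. We do not determine the best second order term for an individual game, or for a reinforced walk with no opponent.

\begin{corollary}
Suppose that both players use Markovian fictitious play, each satisfying the assumptions of Theorem \ref{th:crit}. Then the limit set of $(v^1_n,v^2_n)$ is almost surely internally chain transitive for the best response dynamics. In zero sum games and in games with identical payoffs, $(v^1_n,v^2_n)$ converges almost surely to the set of Nash equilibria.
\end{corollary}

\begin{proof}
Apply the first assertion of Theorem \ref{th:crit} to each player. By compactness, the graph of the joint best response map is adapted to $\theta_n=(\delta_{X_n},\delta_{Y_n})$, and Lemma \ref{lem:ict} applies. In zero sum games the Nash set is a global attractor (Hofbauer and Sorin (2006)), so it contains every internally chain transitive set. For identical payoffs the same inclusion holds by Theorem 5.5 of Bena\"{\i}m, Hofbauer and Sorin (2005).
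\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of the two lemmas}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Fix $\eps\in(0,1/2)$. Let $N=2^k$ be large and $\alpha=\eps/\ell_{2N}$. For $N\le n\le2N$, the numbers $u_n=1+\alpha Z_n$ and $u'_n=1+\alpha Z'_n$ lie in $[1-\eps,1+\eps]$. For $N\le n<2N$,
\[
\E(u'_{n+1}\mid\cF_n)\le u_n-\alpha F_n\le u_ne^{-\alpha F_n/u_n}.
\]
Hence
\[
G_n=\prod_{j=N}^{n-1}\frac{u'_{j+1}}{u_j}\,e^{\alpha F_j/u_j},\qquad N\le n\le2N,
\]
is a positive supermartingale starting from $1$. We have $u_n/u_N\ge1/3$, $|\log(u'_j/u_j)|\le2\alpha|Z_j-Z'_j|$ and $F_j/u_j\ge F_j-2\eps$. Therefore
\[
\log G_n\ge\alpha\sum_{j=N}^{n-1}\big(F_j-2|Z_{j+1}-Z'_{j+1}|\big)-2\eps\alpha N-\log3 .
\]
The maximal inequality gives $\P(\max_nG_n\ge e^{\eps\alpha N})\le\exp(-\eps^2N/\ell_{2N})$, which is summable in $k$ by \eqref{eq:dyadic}. So almost surely, for large $k$ and all $n\in[N,2N]$,
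\[
\sum_{j=N}^{n-1}\big(F_j-2|Z_{j+1}-Z'_{j+1}|\big)\le3\eps N+\frac{\ell_{2N}\log3}\eps\le4\eps N .
\]
Adding the dyadic blocks gives $\limsup\frac1n\sum_{j\le n}F_j\le8\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ict}]
We use Theorem 3.6 of Bena\"{\i}m, Hofbauer and Sorin (2005), which reads as follows. Let $\Psi$ be a set-valued map on a Euclidean space, with closed graph, nonempty compact convex values and linear growth. Let $y$ be a bounded absolutely continuous path and $\xi$ a locally integrable one. Assume that, as $t\to\infty$, $\sup_{0\le u\le T}\|\int_t^{t+u}\xi\|\to0$ for every $T$, and that the distance from $(y(t),\dot y(t)-\xi(t))$ to the graph of $\Psi$ tends to $0$ outside a null set of times. Then the limit set of $y$ is internally chain transitive for $\dot y\in\Psi(y)$.

Take $\Psi(u)=-u+C(\bar u)$, where $\bar u$ is the projection of $u$ on $\Sigma$, and argue pathwise. Outside a set of times of density zero, $\dist((v_n,\theta_n),C)\to0$. At the exceptional times replace $\theta_n$ by a point of $C(v_n)$. This preserves \eqref{eq:avg}, so $\xi_n=V_{n+1}-\theta_n$ has partial sums $o(n)$. Summation by parts gives
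\[
\max_{n\le k\le Tn}\Big\|\sum_{j=n}^k\frac{\xi_j}{j+1}\Big\|\to0\quad\text{for every }T>1.
\]
Let $\tau_n=\sum_{k\le n}1/k$, let $y$ be the piecewise affine path with $y(\tau_n)=v_n$, and let $\xi=\xi_n$ on $(\tau_n,\tau_{n+1})$. On this interval $\dot y-\xi=-v_n+\theta_n$ and $y-v_n=O(1/n)$. The quoted theorem applies, and $y$ has the same limit set as $(v_n)$.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:res}}

\begin{lemma}\label{lem:corr}
Let $(g_n)$ be an adapted sequence of vector valued functions on $E$ such that $h_n=(I-M_n)g_n(X_n)$ is bounded by a constant. Suppose that $(\osc g_n)$ is subcritical and that $\osc(g_{n+1}-g_n)\to0$ on average, almost surely. Then $\frac1n\sum_{k\le n}h_k\to0$ almost surely.
\end{lemma}

\begin{proof}
We may assume that $g_n$ is real, that $|h_n|\le1$, and that all $g_n$ vanish at a fixed point of $E$. On such functions $\osc$ is a norm which dominates the supremum norm. Given $\eta>0$, take a scale from the definition of subcriticality, and put
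\[
\rho_n=\min(1,\ell_n/\osc g_n),\quad Z_n=\rho_ng_n(X_n),\quad Z'_{n+1}=\rho_ng_n(X_{n+1}),\quad F_n=\rho_nh_n .
\]
Then $\E(Z'_{n+1}\mid\cF_n)=Z_n-F_n$. The radial retraction onto a ball of a normed space is $2$-Lipschitz, so
\[
|Z_{n+1}-Z'_{n+1}|\le2\osc(g_{n+1}-g_n)+\ell_{n+1}-\ell_n .
\]
Lemma \ref{lem:drift} gives $\limsup\frac1n\sum_{k\le n}\rho_kh_k\le0$. With probability at least $1-\eta$, we have $\rho_k=1$ outside a set of upper density at most $\eta$, and then $\limsup\frac1n\sum_{k\le n}h_k\le\eta$. Let $\eta\to0$, and repeat with $-g_n$.
\end{proof}

The variables $V_{n+1}-M_n\hat V_n(X_n)$ are bounded martingale differences, so their Ces\`aro means tend to $0$ almost surely. By Lemma \ref{lem:ict}, each theorem therefore follows once Lemma \ref{lem:corr} applies with
\begin{equation}\label{eq:h}
h_n=M_n\hat V_n(X_n)-\theta_n .
\end{equation}

For Theorem \ref{th:main}, take $g_n=M_nQ_n\hat V_n$. Then \eqref{eq:h} holds and $\osc g_n\le c|Q_n|$. Since $M_nQ_n=Q_n-I+\Pi_n$,
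\[
g_{n+1}-g_n=M_{n+1}Q_{n+1}(\hat V_{n+1}-\hat V_n)+(Q_{n+1}-Q_n)\hat V_n+(\Pi_{n+1}-\Pi_n)\hat V_n .
\]
The first two terms tend to $0$ on average. The third is constant on $E$ and has no oscillation, which is why nothing is required of $\pi_{n+1}-\pi_n$.

For Theorem \ref{th:res}, take the $g_n$ of its statement. The identity $\ell(I-M)R_\ell=I-R_\ell$ gives \eqref{eq:h}. Moreover $\osc g_n\le\ell_n\operatorname{diam}\Sigma$, and the increments are controlled by \eqref{eq:reg}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

Sufficiency is Theorem \ref{th:main}. For necessity, let $E=\{-1,1\}$, $\Sigma=[-1,1]$, $V_n=X_n$ and $X_1=1$. Let $M_n$ change the sign with probability $1/(2t_n)$, where $t_n\ge1$ is adapted. Then $\pi_n$ is uniform, $\theta_n=0$ and $Q_n=t_n(I-\Pi)$, so $|Q_n|=t_n/2$. The set $C=\Sigma\times\{0\}$ is adapted, and $\{0\}$ is the only nonempty invariant set of $\dot v=-v$. It suffices to choose $(t_n)$ so that almost surely $v_n\not\to0$.

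\emph{Case 1: $a_n$ does not tend to $0$ on average.} Let $t_1=1$ and
\[
t_{n+1}=(1-a_n)t_n+a_n(3+X_{n+1})/2 .
\]
Then $t_n\in[1,2]$ and $|t_{n+1}-t_n|\le a_n$, so the required bounds hold. From $\E(X_{n+1}\mid\cF_n)=(1-1/t_n)X_n$ we get
\begin{align*}
\E(t_{n+1}X_{n+1}\mid\cF_n)-t_nX_n&=-X_n+a_n\Big(\frac12+\Big(\frac32-t_n\Big)\Big(1-\frac1{t_n}\Big)X_n\Big)\\
&\ge-X_n+\frac{a_n}4 .
\end{align*}
As $t_nX_n$ is bounded, the Ces\`aro means of the left side tend to $0$ almost surely. Hence $\limsup v_n\ge\limsup\frac1{4n}\sum_{k\le n}a_k>0$.

\emph{Case 2: $a_n\to0$ on average.} Then $q_n=o(n)$. Take $t_n=q_n$ and suppose that $v_n\to0$ with positive probability. We show that $(q_n)$ is subcritical.

Let $N=2^k$, $I_k=[N,2N)$ and $S_k=\sum_{n\in I_k}X_n$. The variables $|S_k|$ depend on disjoint sets of sign changes, so they are independent. By the second Borel--Cantelli lemma,
\begin{equation}\label{eq:BC}
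\sum_k\P(|S_k|\ge\eps2^k)<\infty\quad\text{for all }\eps>0 .
\end{equation}
Fix $\eta,u\in(0,1)$. Let $L_k$ be the largest number such that $J_k=\{n\in I_k:q_n\ge L_k\}$ has at least $\eta N$ elements. Define $\tilde\P$ by changing the probability of a sign change, at the times $n\in J_k$, to $(1-uX_n)/(2q_n)$. At each of these steps the likelihood ratio has conditional second moment at most $1+u^2/q_n$. Therefore
\[
\E\big((d\tilde\P/d\P)^2\big)\le\exp(u^2N/L_k).
\]
The means $m_n=\tilde\E X_n$ satisfy $m_n-u\one_{J_k}(n)=q_n(m_n-m_{n+1})$. Summation by parts shows that the sum of the right side over $I_k$ is $o(N)$. Thus $\tilde\E S_k\ge u\eta N-o(N)$. As $S_k\le N$, we get $\tilde\P(S_k\ge u\eta N/2)\ge u\eta/3$ for large $k$. By Cauchy--Schwarz,
\[
\P(S_k\ge u\eta N/2)\ge(u\eta/3)^2\exp(-u^2N/L_k).
\]
Since $u$ is arbitrary, \eqref{eq:BC} shows that $x_k=\exp(-\eps2^k/L_k)$ is summable for every $\eps>0$.

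Put $\ell_n=\max_{j\le k}L_j$ for $n\in I_k$. This is a scale, because
\[
\sum_k\exp(-\eps2^k/\ell_{2^k})\le\sum_j\sum_{i\ge0}x_j^{2^i}\le\sum_j\frac{x_j}{1-x_j}<\infty .
\]
Fewer than $\eta2^k$ times $n\in I_k$ satisfy $q_n>\ell_n$, so the set of all such times has upper density at most $2\eta$. As $\eta$ is arbitrary, $(q_n)$ is subcritical. \qed

\end{document}
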